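\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\sG}{\mathsf{G}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\sU}{\mathsf{U}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\sY}{\mathsf{Y}}
\newcommand{\OGr}{\mathsf{OGr}}
\newcommand{\LGr}{\mathsf{LGr}}
\newcommand{\Spin}{\mathsf{Spin}}
\newcommand{\SL}{\mathsf{SL}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\fg}{\mathfrak{g}}

\theoremstyle{plain}
\newtheorem*{theorem*}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

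\title{Equivariant Ulrich bundles on maximal orthogonal Grassmannians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Every maximal orthogonal Grassmannian carries an equivariant Ulrich bundle.
The number of irreducible factors of such a bundle grows at least linearly
with the dimension of the variety.
\end{abstract}

\maketitle

\section{Introduction}

A nonzero vector bundle $\CE$ on a smooth projective variety
$X\subset\mathbb{P}^N$ of dimension $d$ is \emph{Ulrich} if the twists
$\CE(-1),\ldots,\CE(-d)$ have no cohomology. Eisenbud, Schreyer and
Weyman~\cite{ESW} used these bundles to compute Chow forms, and raised the
problem of their existence. Anghel~\cite{An} has recently found smooth
surfaces that carry none.

On a rational homogeneous variety $\sG/\sP$ over an algebraically closed field
of characteristic zero it is natural to ask for a $\sG$-equivariant Ulrich
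bundle. The \emph{irreducible} ones can be found with the Borel--Bott--Weil
theorem. This was done for Grassmannians in~\cite{CM}, for many flag varieties
of type $A$ in~\cite{CCHMW}, and for isotropic Grassmannians by
Fonarev~\cite{Fo}. Exceptional Grassmannians and isotropic flag varieties were
treated later in~\cite{LP} and~\cite{FN}. Apart from ordinary Grassmannians,
the answer is mostly negative. In particular, by~\cite{Fo} the spinor variety
$\OGr(n,2n)$ has no irreducible equivariant Ulrich bundle for $n\geq5$, and
$\OGr(n,2n+1)$ has none for $n\geq3$. Here and below $\OGr(n,2n)$ stands for
one connected component, and all varieties are embedded by the ample generator
of the Picard group.

The closing remark of~\cite{Fo} suggests that irreducibility is too strong a
restriction. We show that on maximal orthogonal Grassmannians the obstruction
disappears once it is dropped. On the other hand, the negative result
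of~\cite{Fo} persists for large $n$ if any fixed number of irreducible factors
is allowed.

\begin{theorem*}
\begin{enumerate}
\item For every $n\geq2$ the variety $\OGr(n,2n)$ carries a
$\Spin(2n)$-equivariant Ulrich bundle, and $\OGr(n,2n+1)$ carries a
$\Spin(2n+1)$-equivariant Ulrich bundle.
\item For $n\geq4$ every equivariant Ulrich bundle on $\OGr(n,2n)$ or on
$\LGr(n,2n)$ has more than $(n-4)^2/196-n/4$ pairwise nonisomorphic
irreducible factors.
\end{enumerate}
\end{theorem*}

We prove more than (1): the acyclic twists can be placed in successive blocks
of lengths $n-1,n-2,\ldots,1$ with arbitrary gaps
(Proposition~\ref{prop:main}). We do not settle the existence problem for
Lagrangian Grassmannians or for nonmaximal isotropic Grassmannians.

The spaces of sections of large twists of our bundles are simple modules over
the Yangian of $\mathfrak{so}_{2n}$. Similar sequences of modules appear in the
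work of Hernandez and Jimbo~\cite{HJ}. The connecting homomorphisms that we
have to control will be surjective because their targets are simple.
Simplicity comes from the cluster structure of Hernandez and
Leclerc~\cite{HL16} and the theorem of Kashiwara, Kim, Oh and Park~\cite{KKOP}
that cluster monomials are classes of simple modules. The mutations we use are
those of Fock and Goncharov~\cite{FG}, which also underlie the Demazure weaves
of~\cite{CGGLSS}.

Section~\ref{sec:prel} states the facts we need about Yangians.
In Section~\ref{sec:paths} we encode certain clusters by paths of isotropic
flags. In Section~\ref{sec:bundles} we attach equivariant bundles to certain
spinors and relate them by exact sequences. The two parts of the theorem are
proved in Sections~\ref{sec:spinor} and~\ref{sec:length}.

\section{Preliminaries}
\label{sec:prel}

Since $\OGr(n-1,2n-1)\simeq\OGr(n,2n)$ equivariantly for
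$\Spin(2n-1)\subset\Spin(2n)$, it suffices to prove (1) in type $D_n$. For
$n\leq3$ the variety is a projective space, so let $n\geq4$. Put
$\sG=\Spin(2n)$, $\fg=\mathfrak{so}_{2n}$, $X=\OGr(n,2n)=\sG/\sP$ and
$d=\dim X=n(n-1)/2$. An integer $t$ is a \emph{root} of a bundle $\CE$ if
$H^\bullet(X,\CE(t))=0$. A nonzero bundle with $d$ consecutive roots is a
twist of an Ulrich bundle.

We may work over $\CC$. Indeed, the $\sP$-module structures on a fixed
representation of a Levi subgroup form a scheme of finite type over $\QQ$, and
having finitely many prescribed roots is an open condition on it.

Let $A=\bigoplus_t H^0(X,\CO(t))$. We number the Dynkin diagram in the standard
way, so that $A_t$ is irreducible of highest weight $t\omega_n$. By Kostant's
theorem the algebra $A$ is quadratic. We write $i\sim j$ for adjacent vertices,
and choose $\epsilon_i\in\{0,1\}$ with $\epsilon_n=0$ and
$\epsilon_i\neq\epsilon_j$ for $i\sim j$.

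The Yangian $\sY$ of $\fg$ is a Hopf algebra containing $U(\fg)$ as a Hopf
subalgebra. Call a pair $(i,r)$ with $r\geq0$ and $r\equiv\epsilon_i\pmod2$ a
\emph{letter} of \emph{height} $r$. For a monomial $m$ in variables $Y_{i,r}$
indexed by letters, let $L(m)$ be the simple finite-dimensional $\sY$-module
whose $i$-th Drinfeld polynomial, in the normalization of~\cite{TG}, has one
zero $-r/2$ for each factor $Y_{i,r}$ of $m$. The variable $Y_{i,r}$ has weight
$\omega_i$. Modules whose composition factors are of this form are closed
under tensor products. Let $R$ be their Grothendieck ring. We call the elements
$[L(m)]\in R$ \emph{simple classes}. Put
\[
 z_{i,r}=[L(Y_{i,r})],\qquad
 w_i[r,s]=[L(Y_{i,r}Y_{i,r+2}\cdots Y_{i,s})],\qquad
 \xi_{i,r}=w_i[\epsilon_i,r],
\]
where $w_i[r,s]=1$ for $s<r$. We use the following results.

\begin{enumerate}
\item[(Y1)] $R$ is the polynomial ring over $\ZZ$ in the $z_{i,r}$. Let $z^m$
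be obtained from $m$ by substituting $z_{i,r}$ for $Y_{i,r}$. Then
$[L(m)]-z^m$ is a combination of monomials of strictly smaller weight, in
variables whose height is at most the largest height occurring in $m$
\cite{HL10,HL16}.
\item[(Y2)] If $r_1\leq\ldots\leq r_k$, then
$L(Y_{i_1,r_1})\otimes\cdots\otimes L(Y_{i_k,r_k})$ is a highest weight
module~\cite[\S5]{TG}. Hence so is
$L(m)\otimes L(Y_{i_1,r_1})\otimes\cdots\otimes L(Y_{i_k,r_k})$ whenever all
heights in $m$ are at most $r_1$.
\item[(Y3)] As $\fg$-modules, $L(Y_{n,r})\simeq A_1$ and
$L(Y_{n,r}Y_{n,r+2})\simeq A_2$ \cite{Ch}.
\item[(Y4)] For $r<s$ the $T$-system holds~\cite{Na}:
\[
 w_i[r,s-2]\,w_i[r+2,s]=w_i[r,s]\,w_i[r+2,s-2]+\prod_{j\sim i}w_j[r+1,s-1].
\]
\item[(Y5)] $R$ is a skew-symmetric cluster algebra with initial cluster
$\{\xi_{i,r}\}$ and exchange ratios
\[
 \hat y(\xi_{i,r})=\frac{\xi_{i,r-2}}{\xi_{i,r+2}}
 \prod_{j\sim i}\frac{\xi_{j,r+1}}{\xi_{j,r-1}}
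\]
\cite[Theorem~5.1]{HL16}. Every cluster monomial is a simple
class~\cite[Main Theorem~3]{KKOP}.
\end{enumerate}

Except for (Y2), these results are stated in the references for the quantum
loop algebra, where our category is the category $\mathcal{C}^-$
of~\cite{HL16}. They concern only the Grothendieck ring, its simple classes and
their weights. They carry over to $\sY$ by the equivalence of Gautam and
Toledano Laredo~\cite{GTL}. That equivalence matches Drinfeld polynomials and
$q$-characters, and therefore identifies the Grothendieck rings together with
their simple classes.

Recall how mutation acts on exchange ratios~\cite[Proposition~3.9]{FZ4}. Let
$\xi$ belong to a cluster, and write $\theta=\hat y(\xi)=P/Q$ with coprime
monomials $P$ and $Q$. Mutation replaces $\xi$ with $\xi'=Q(1+\theta)/\xi$, and
$\hat y(\xi')=\theta^{-1}$. For any other variable $\eta$ of the cluster,
\begin{equation}\label{eq:mut}
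 \hat y(\eta)\ \text{is multiplied by}\quad 1+\theta,\quad 1,\quad
 \text{or}\quad \theta/(1+\theta)
\end{equation}
when the exponent of $\eta$ in $\theta$ is $1$, $0$, or $-1$ respectively.

\begin{lemma}\label{lm:laurent}
If $f\in R$ is a Laurent monomial in some cluster, then $f$ is a simple class.
\end{lemma}
\begin{proof}
If $\xi$ had a negative exponent in $f$, then $f$ would not be an integral
Laurent polynomial in the cluster mutated at $\xi$, because $P+Q$ is not a
unit. This contradicts the Laurent phenomenon. So $f$ is a cluster monomial.
\end{proof}

\section{Paths of flags}
\label{sec:paths}

Let $K$ be the fraction field of $R$, and let $\sH$ be the split group
$\Spin(2n)$ over $K$. This is an auxiliary group, which does not act on $X$.
Fix a pinning $\sB=\sT\sU$, $\varphi_i\colon\SL_2\to\sH$, and put
\[
 x_i(a)=\varphi_i\begin{pmatrix}1&a\\0&1\end{pmatrix},\quad
 y_i(a)=\varphi_i\begin{pmatrix}1&0\\a&1\end{pmatrix},\quad
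 \bar s_i=\varphi_i\begin{pmatrix}0&-1\\1&0\end{pmatrix}.
\]
Let $\alpha_i$ be the simple roots, $\bar w$ the product of the $\bar s_i$
along a reduced word for $w$, and $\Delta_i$ the principal minor, so that
$\Delta_i(u^-hu)=\omega_i(h)$.

A \emph{flag} is a $K$-point of $\sH/\sB$. It has one \emph{member} of each
type $i$. This is an isotropic subspace of $K^{2n}$, of dimension $i$ for
$i\leq n-2$ and of dimension $n$ otherwise. Two flags are \emph{adjacent} if
they differ in exactly one member. The stabilizer of a flag $F$ is denoted
by $\sB_F$.

\subsection{The standard path}
List the letters as $(i_k,r_k)$, $k\geq1$, in order of increasing height,
putting $(n,2t)$ first among the letters of height $2t$. Let $\kappa(r)$ be the
number of letters of height less than $r$. Put
\begin{gather*}
 z_k=z_{i_k,r_k},\qquad R_k=\ZZ[z_1,\ldots,z_k],\\
 b_k=x_{i_k}(z_k)\bar s_{i_k},\qquad G_k=b_1\cdots b_k,\qquad F_k=G_k\sB.
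\end{gather*}
The flags $F_{k-1}$ and $F_k$ differ only in the member of type $i_k$.
The next lemma is the familiar determinantal solution of the $T$-system.

\begin{lemma}\label{lm:minors}
$\Delta_i(b_l\cdots b_k)=[L(m)]$, where $m$ is the product of the $Y_{i,r_j}$
over all $l\leq j\leq k$ with $i_j=i$.
\end{lemma}
\begin{proof}
Denote the minor by $D[l,k]$. It is unchanged by left or right multiplication
by $\varphi_j(\SL_2)$ for $j\neq i$, so we may assume that $i_l=i_k=i$. Clearly
$D[k,k]=z_k$. For $l<k$ apply the identity~\cite[Theorem~1.17]{FZ}
\[
 \Delta_i(g)\Delta_i(\bar s_i^{-1}g\bar s_i)
 -\Delta_i(\bar s_i^{-1}g)\Delta_i(g\bar s_i)=\prod_{j\sim i}\Delta_j(g)
\]
to $g=b_l\cdots b_k$. The left side becomes
$D[l+1,k]D[l,k-1]-D[l,k]D[l+1,k-1]$. The claim follows from (Y4) by induction
on $k-l$.
\end{proof}

\begin{definition}
A \emph{path} consists of an infinite word $j_1,j_2,\ldots$ containing every
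vertex infinitely often, parameters $a_1,a_2,\ldots\in K^\times$, and a cluster
of $R$ written as $\{\xi_1,\xi_2,\ldots\}\sqcup S$, subject to two conditions.
To state them, let $\Gamma\subset K^\times$ be the group generated by $S$ and
$-1$. Let $\xi(i,l)=\xi_{l'}$ for the last $l'\leq l$ with $j_{l'}=i$, and
$\xi(i,l)=1$ if there is no such $l'$. Let $l^+$ be the next position after $l$
carrying the vertex $j_l$. The conditions are
\begin{equation}\label{eq:path}
 a_l\equiv\frac{\prod_{j\sim j_l}\xi(j,l)}{\xi(j_l,l-1)\,\xi_l}\pmod\Gamma,
 \qquad \hat y(\xi_l)=\frac{a_{l^+}}{a_l}.
\end{equation}
The \emph{frames} of the path are
\[
 g_l=y_{j_1}(a_1)\cdots y_{j_l}(a_l)\prod_i\alpha_i^\vee(\xi(i,l)),
 \qquad l\geq0,
\]
and its \emph{flags} are the $g_l\sB$.
\end{definition}

Let $\sT(\Gamma)$ be the group of $h\in\sT(K)$ on which all characters take
values in $\Gamma$. For $i=j_l$ the element $g_{l-1}^{-1}g_l$ is the image under
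$\varphi_i$ of a matrix whose lower left entry is the ratio of the two sides of
the congruence in~\eqref{eq:path}. Therefore
\begin{equation}\label{eq:step}
 g_{l-1}^{-1}g_l\in\sU\bar s_{j_l}\sT(\Gamma)\sU.
\end{equation}

\begin{lemma}
There is a path with word $i_1,i_2,\ldots$, with $S=\emptyset$, and with frames
$g_k\in G_k\sU$. We call it the \emph{standard path}.
\end{lemma}
\begin{proof}
Put $\xi_k=\xi_{i_k,r_k}$. By Lemma~\ref{lm:minors} there is a Gauss
decomposition $G_k=u_k^-h_ku_k$ with $\omega_i(h_k)=\xi(i,k)$. Let
$(i,r)=(i_k,r_k)$. Then $u_{k-1}b_k\in x_i(c)\bar s_i\sU$ for some $c$, and
applying $\Delta_i$ gives $c=\xi_{i,r}/\xi_{i,r-2}$. As
$x_i(c)\bar s_i\in y_i(c^{-1})\alpha_i^\vee(c)\sU$, we get
$u_k^-=u_{k-1}^-y_i(a_k)$ with
\[
 a_k=\frac{1}{c\,\alpha_i(h_{k-1})}
 =\frac{\prod_{j\sim i}\xi_{j,r-1}}{\xi_{i,r-2}\,\xi_{i,r}}.
\]
Now~\eqref{eq:path} follows from (Y5).
\end{proof}

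\subsection{Straightening}
The following lemma is a version of results in~\cite{FG,CGGLSS}. We include a
proof in our notation.

\begin{lemma}\label{lm:straight}
Consider a path and two positions $l\leq l'$. Let $\delta$ be the Demazure
product of $j_{l+1},\ldots,j_{l'}$. For any reduced word for $\delta$ there is a
path whose word is obtained by substituting it for $j_{l+1},\ldots,j_{l'}$,
whose set $S'$ contains $S$, and which retains the frames $g_0,\ldots,g_l$ and
$g_{l'},g_{l'+1},\ldots$. The new parameters and cluster variables are rational
functions over $\QQ$ in $S$ and in the $a_m,\xi_m$ with $m\leq l'$.
\end{lemma}
\begin{proof}
The substitution is a composition of commutations, contractions $ii\to i$, and
braid moves $iji\to jij$. A commutation just permutes the data. For the other
two moves, let $\xi^-$ and $\eta^-$ be the last variables attached to $i$ and
$j$ before the affected positions, or $1$ if there are none.

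\emph{Contraction.} Let the parameters be $(a,b)$ and the variables
$(\xi,\xi^+)$. Then $\theta=\hat y(\xi)=b/a\equiv\xi^-/\xi^+$. Mutate at $\xi$,
obtaining $\xi'\equiv\xi^+(1+\theta)/\xi$. Put $S'=S\cup\{\xi'\}$, and give the
single new position the parameter $a+b$ and the variable $\xi^+$. Modulo the
new group $\Gamma'$ we have $a+b=a(1+\theta)\equiv a\xi/\xi^+$, which is the
required congruence. By~\eqref{eq:mut}, the ratios $\hat y(\xi^-)$ and
$\hat y(\xi^+)$ are multiplied by $(a+b)/a$ and $b/(a+b)$, and the other
$\hat y(\xi_m)$ do not change. This is the second condition
in~\eqref{eq:path}.

\emph{Braid move.} Let the parameters be $(a,b,c)$ and the variables
$(\xi,\eta,\xi^+)$. If $N_i$ and $N_j$ are the contributions of the remaining
neighbours of $i$ and $j$, then
\[
 a\equiv\frac{N_i\eta^-}{\xi^-\xi},\quad
 b\equiv\frac{N_j\xi}{\eta^-\eta},\quad
 c\equiv\frac{N_i\eta}{\xi\xi^+},\quad
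 \theta=\hat y(\xi)=\frac ca\equiv\frac{\xi^-\eta}{\xi^+\eta^-}.
\]
Mutate at $\xi$, obtaining $\xi'\equiv\xi^+\eta^-(1+\theta)/\xi$. Keep $S$, and
give $jij$ the variables $(\xi',\xi^+,\eta)$ and the parameters
\[
 a'=\frac{bc}{a+c}\equiv\frac{N_j\xi^-}{\eta^-\xi'},\quad
 b'=a+c\equiv\frac{N_i\xi'}{\xi^-\xi^+},\quad
 c'=\frac{ab}{a+c}\equiv\frac{N_j\xi^+}{\xi'\eta}.
\]
These are the required congruences. Next, $\hat y(\xi')=a/c=c'/a'$.
By~\eqref{eq:mut}, the ratios of $\xi^-$ and $\eta$ are multiplied by
$1+\theta=b'/a=b/c'$, and those of $\xi^+$ and $\eta^-$ by
$\theta/(1+\theta)=c/b'=a'/b$. So~\eqref{eq:path} holds.

The frames are retained because $y_i(a)y_i(b)=y_i(a+b)$ and, by Lusztig's
identity, $y_i(a)y_j(b)y_i(c)=y_j(a')y_i(b')y_j(c')$.
\end{proof}

We call this operation \emph{straightening} the segment between $g_l\sB$ and
$g_{l'}\sB$. Multiplying~\eqref{eq:step} along the reduced word gives
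\begin{equation}\label{eq:bruhat}
 g_l^{-1}g_{l'}\in\sU\bar\delta\,\sT(\Gamma')\sU.
\end{equation}
Thus the two flags are in relative position $\delta$. A minimal gallery between
them is determined by its type, so every such gallery arises by straightening.
Note also that if one flag of a path is opposite to $\sB$, so are all later
ones.

A path has \emph{level} $k$ if it is obtained from the standard path by
successively straightening segments that end at or before the standard frame
$g_k$. By the last assertion of Lemma~\ref{lm:straight}, its set $S$ then lies
in $R\cap\QQ(z_1,\ldots,z_k)=R_k$.

\section{Bundles from Yangian modules}
\label{sec:bundles}

Put $V_t=L(Y_{n,2t})$ for $t\geq0$, and fix isomorphisms of $\fg$-modules
$V_t\simeq A_1$. By (Y2) and (Y3), the multiplication $V_t\otimes V_{t+1}\to A_2$
is the projection onto the simple quotient. So its kernel $Q_t$, the space of
quadratic relations of $A$, is a proper $\sY$-submodule.

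\begin{definition}
A \emph{$\sY$-bundle} is an equivariant bundle $\CE$ on $X$ together with
$\sY$-module structures on the spaces $H_t=H^0(X,\CE(t))$, $t\geq0$, which
extend the action of $\fg$ and make the multiplications
$H_t\otimes V_t\to H_{t+1}$ $\sY$-linear.
\end{definition}

If $N$ is a $\sY$-module and $\CE$ is a $\sY$-bundle, then $N\otimes\CE$ is a
$\sY$-bundle.

\begin{lemma}\label{lm:extend}
Such module structures given for $t\gg0$ extend uniquely to all $t\geq0$.
A map of $\sY$-bundles which is $\sY$-linear on $H_t$ for $t\gg0$ is
$\sY$-linear on every $H_t$.
\end{lemma}
\begin{proof}
Multiplication identifies $H_t$ with the space of $\phi\in\Hom_\CC(V_t,H_{t+1})$
for which the induced map $V_t\otimes V_{t+1}\to H_{t+2}$ kills $Q_t$. Indeed,
such a $\phi$ satisfies $\phi(a)b=\phi(b)a$, so the local sections $\phi(a)/a$
glue. Give $\Hom_\CC(V,-)$ the $\sY$-action that makes it right adjoint to
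$-\otimes V$. Then $H_t$ is the kernel of a $\sY$-linear map
\[
 \Hom_\CC(V_t,H_{t+1})\to\Hom_\CC(Q_t,H_{t+2}).
\]
Both claims follow by descending induction.
\end{proof}

Let $\Sigma$ be the standard $\ZZ$-form of the half-spin representation of
$\sH$ of highest weight $\omega_n$, and let $v$ be its highest weight vector.
Put
\[
 p_t=G_{\kappa(2t)}v.
\]
This is a pure spinor of the member of type $n$ of $F_{\kappa(2t)}$.

\begin{definition}
A vector $\lambda\in\Sigma^*\otimes R_k$ is \emph{$k$-admissible} if
$\langle\lambda,p_t\rangle$ is zero or a simple class whenever
$\kappa(2t)\geq k$, and is nonzero for $t\gg0$.
\end{definition}

A $k$-admissible vector is also $(k+1)$-admissible.

\begin{lemma}\label{lm:sign}
Let $\lambda\in\Sigma^*\otimes R_k$ and $f_t=\langle\lambda,p_t\rangle$.
Suppose that for $\kappa(2t)\geq k$ each $f_t$ is zero or of the form
$\pm[L(m_t)]$. If $f_t\neq0$ for such a $t$, then $f_{t+1}\neq0$, the two signs
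agree, and $m_{t+1}=m_tY_{n,2t}$. In particular, one of $\pm\lambda$ is then
$k$-admissible.
\end{lemma}
\begin{proof}
Put $z=z_{n,2t}$. The matrices $b_j$ with $i_j\neq n$ fix $v$, so
$p_{t+1}=zp_t+G_{\kappa(2t)}\bar s_nv$. Thus $f_{t+1}=zf_t+f'$, where $f_t$ and
$f'$ involve only variables of height less than $2t$. The variable $z$ occurs
in $f_{t+1}$, and no other variable of height at least $2t$ does. By (Y1),
$Y_{n,2t}$ divides $m_{t+1}$. Hence $z^{m_{t+1}}/z$ is the monomial of highest
weight in $f_t$, and its coefficient equals that of $z^{m_{t+1}}$ in $f_{t+1}$.
\end{proof}

\begin{lemma}\label{lm:bundle}
For an admissible $\lambda$ there is a nonzero $\sY$-bundle $\CE_\lambda$,
unique up to isomorphism, with
$[H^0(X,\CE_\lambda(t))]=\langle\lambda,p_t\rangle$ for $t\gg0$.
\end{lemma}
\begin{proof}
Put $M_t=L(m_t)$ for $t\gg0$. All heights in $m_t$ are less than $2t$. By (Y2),
$M_t\otimes V_t$ and $M_t\otimes V_t\otimes V_{t+1}$ are highest weight modules,
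with simple quotients $M_{t+1}$ and $M_{t+2}$. So there is a nonzero map
$M_t\otimes V_t\to M_{t+1}$, unique up to a scalar. The composite map to
$M_{t+2}$ kills every proper submodule, in particular $M_t\otimes Q_t$. Since
$A$ is quadratic, $\bigoplus M_t$ becomes an equivariant $A$-module, generated
in its lowest degree. The associated sheaf is nonzero, and it is locally free
because $X$ is homogeneous. Lemma~\ref{lm:extend} makes it a $\sY$-bundle.
Uniqueness follows from the uniqueness of the multiplication maps up to
scalars.
\end{proof}

We say that an admissible $\lambda$ is \emph{good at $t$} if
\[
 H^{>0}(X,\CE_\lambda(t))=0\qquad\text{and}\qquad
 [H^0(X,\CE_\lambda(t))]=\langle\lambda,p_t\rangle.
\]
This holds for $t\gg0$. If $\lambda$ is good at $t$ and
$\langle\lambda,p_t\rangle=0$, then $t$ is a root of $\CE_\lambda$.

\begin{proposition}\label{prop:three}
Let $\lambda_1,\lambda_2,\lambda_3$ be $k$-admissible, with bundles
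$\CE_1,\CE_2,\CE_3$. Suppose that $[N]\lambda_2=\lambda_1+\lambda_3$ for a
$\sY$-module $N$.
\begin{enumerate}
\item There is an exact sequence of $\sY$-bundles
\[
 0\to\CE_e\to N\otimes\CE_2\to\CE_{e'}\to0,\qquad \{e,e'\}=\{1,3\}.
\]
In particular, every common root of $\CE_1$ and $\CE_2$ is a root of $\CE_3$.
\item If $\kappa(2t)\geq k$ and $\lambda_1,\lambda_2$ are good at $t$, then so
is $\lambda_3$.
\end{enumerate}
\end{proposition}
\begin{proof}
Write $M^e_s=H^0(X,\CE_e(s))$ and $H_s=N\otimes M^2_s$.

(1) For $s\gg0$ the module $H_s$ has length two, with factors $M^1_s$ and
$M^3_s$. The difference of their highest weights does not depend on $s$.
Suppose that $M^e_s$ is a submodule of $H_s$. The image of $M^e_s\otimes V_s$ in
$H_{s+1}$ is nonzero, because multiplication by a nonzero linear form is
injective on sections. This image is a highest weight module with simple
quotient $M^e_{s+1}$. So it is either isomorphic to $M^e_{s+1}$ or equal to
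$H_{s+1}$. In the second case the other factor is a submodule of $H_{s+1}$, and
its highest weight is strictly smaller. If we start again from that submodule,
the second case can never occur. In either event we obtain a graded
$A$-submodule with components $M^e_s$ for $s\gg0$, whose quotient has
components $M^{e'}_s$. Now apply Lemmas~\ref{lm:extend} and~\ref{lm:bundle}.

(2) If $e=1$, the claim follows from the long exact sequence. If $e=3$, it
follows once we show that $H_t\to M^1_t$ is surjective. We may assume that
$M^1_t\neq0$. Then $M^1_t$ is simple, since $\lambda_1$ is admissible and good
at $t$. So it is enough to show that the map is nonzero. As
$\langle\lambda_3,p_t\rangle$ is zero or a simple class, we have
\[
 [N][M^2_t]=[M^1_t]+\langle\lambda_3,p_t\rangle\neq0.
\]
Thus $M^2_t\neq0$. For $s\gg0$ the space $M^2_t\cdot A_{s-t}$ is a nonzero
$\sY$-submodule of the simple module $M^2_s$, hence equals it. Therefore
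$H_t\cdot A_{s-t}=H_s$. Since $H_s\to M^1_s$ is nonzero, so is $H_t\to M^1_t$.
\end{proof}

\section{Spinor varieties}
\label{sec:spinor}

Since $(n-1)+(n-2)+\ldots+1=d$, part (1) of the theorem is the case
$t_{j+1}=t_j+n-j$ of the following statement.

\begin{proposition}\label{prop:main}
Let $t_1,\ldots,t_{n-1}$ be integers with $t_{j+1}\geq t_j+n-j$, and put
$J_j=\{t_j,t_j+1,\ldots,t_j+n-j-1\}$. There is a nonzero equivariant bundle on
$X$ for which every element of $J_1\cup\ldots\cup J_{n-1}$ is a root.
\end{proposition}

\subsection{Moving a flag}
Let $X^\vee\subset\mathbb{P}(\Sigma^*\otimes K)$ be the variety of pure spinors.
Its points are maximal isotropic subspaces. Pure spinors in $\Sigma^*\otimes K$
and $\Sigma\otimes K$ pair to zero exactly when the corresponding subspaces
have nonzero intersection.

Let $v^*$ be the highest weight vector of $\Sigma^*$, and let $\{v_\mu\}$ be a
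$\ZZ$-basis of weight vectors. Each $v_\mu$ is of the form $\pm\bar wv^*$.
A flag $C$ opposite to $\sB$ equals $u\bar w_0\sB$ for a unique $u\in\sU(K)$.
Put
\[
 \Lambda_\mu(C)=uv_\mu.
\]
We use the same symbol for the corresponding point of $X^\vee$. For the lowest
weight $\mu$ it is the unique point fixed by $\sB_C$.

\begin{lemma}\label{lm:adm}
Let $C$ be a flag opposite to $\sB$ which occurs, at or before $F_k$, on a path
of level $k$. If $c\in\Gamma$ and $c\Lambda_\mu(C)\in\Sigma^*\otimes R_k$, then
one of $\pm c\Lambda_\mu(C)$ is $k$-admissible.
\end{lemma}
\begin{proof}
Let $v_\mu=\pm\bar wv^*$. Straighten the segment from $\sB$ to $C$ into a
minimal gallery through $u\bar w\sB$. By~\eqref{eq:bruhat}, the frame $g$ at this
flag lies in $u\bar w\sT(\Gamma')\sU$. So $c\Lambda_\mu(C)\in\Gamma'gv^*$.

Let $\kappa(2t)\geq k$. Then $p_t=g'v$ for a frame $g'$ located at or after $g$.
Straighten the segment from $g$ to $g'$. By~\eqref{eq:bruhat} again,
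\[
 \langle c\Lambda_\mu(C),p_t\rangle\in\langle v^*,\bar\delta v\rangle\,\Gamma'',
\]
where $\Gamma''$ is the group of the resulting path. The number
$\langle v^*,\bar\delta v\rangle$ is $0$ or $\pm1$. It is nonzero for $t\gg0$,
since then $\delta=w_0$. The left side lies in $R$, so
Lemmas~\ref{lm:laurent} and~\ref{lm:sign} finish the proof.
\end{proof}

Put $k_0=\kappa(2n-2)=n(n-1)$. The word $i_1,\ldots,i_{k_0}$ is the bipartite
reduced word for $w_0$, so $G_{k_0}\in\sU\bar w_0$. Hence $F_{k_0}$ is opposite
to $\sB$, and $\Lambda_\mu(F_{k_0})\in\Sigma^*\otimes R_{k_0}$. By
Lemma~\ref{lm:adm} these finitely many vectors are $k_0$-admissible after a
choice of signs. Fix $t_0\geq n-1$ such that they are good at every
$t\geq t_0$.

\begin{definition}
A \emph{state at time $k$} consists of a path of level $k$, a flag $C$ on it
which is opposite to $\sB$ and occurs at or before $F_k$, and scalars
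$c_\mu\in\Gamma$. We require that each $\lambda_\mu=c_\mu\Lambda_\mu(C)$ is
$k$-admissible, and good at every $t\geq t_0$ with $\kappa(2t)\geq k$.

For a closed subset $Z\subset X^\vee$ and $J\subset\ZZ$, the state \emph{has
roots $J$ on $Z$} if $J$ consists of roots of $\CE_{\lambda_\mu}$ whenever
$\Lambda_\mu(C)\in Z$.
\end{definition}

We have just constructed a state at time $k_0$ with $C=F_{k_0}$.

\begin{lemma}\label{lm:move}
Consider a state at time $k$ with flag $C$. Let $C'$ be a flag equal or adjacent
to $C$ which lies on a minimal gallery from $C$ to $F_{k+1}$. Then there is a
state at time $k+1$ with flag $C'$ and with the following property. If $Z$ is
stable under $\sB_C$ and $\sB_{C'}$, and the old state has roots $J$ on $Z$, then
so does the new one.
\end{lemma}
\begin{proof}
If $C'=C$, keep the old data. Otherwise straighten three segments in turn: the
one from $\sB$ to $C$, the one from $C$ to $F_{k+1}$ (into a gallery through
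$C'$), and the one from $\sB$ to $C'$. We get a path of level $k+1$, with a set
$S'\subset R_{k+1}$ and a group $\Gamma'$.

The flag $C'$ is opposite to $\sB$ and adjacent to $C=u\bar w_0\sB$. So
$C'=ux_i(\tau)\bar w_0\sB$ for some $i$ and some $\tau\neq0$. Put
$s_{i'}=w_0s_iw_0$. By~\eqref{eq:step} and~\eqref{eq:bruhat}, the frames $g$ and
$g'$ at $C$ and $C'$ satisfy
\[
 g\in u\bar w_0\sT(\Gamma')\sU,\quad
 g'\in ux_i(\tau)\bar w_0\sT(\Gamma')\sU,\quad
 g^{-1}g'\in\sU\bar s_{i'}\sT(\Gamma')\sU.
\]
It follows that $y_{i'}(\pm\tau)=\bar w_0^{-1}x_i(\tau)\bar w_0$ lies in
$\sU\bar s_{i'}\sT(\Gamma')\sU$. This means that $\tau\in\Gamma'$.

If $\nu=\mu+\alpha_i$ is not a weight of $\Sigma^*$, then
$\Lambda_\mu(C')=\Lambda_\mu(C)$, and we keep $\lambda_\mu$. If it is a weight,
then
\[
 \Lambda_\mu(C')=\Lambda_\mu(C)\pm\tau\Lambda_\nu(C),\qquad
 \Lambda_\nu(C')=\Lambda_\nu(C).
\]
Write $\tau c_\mu/c_\nu=\pm[N']/[N]$, where $[N]$ and $[N']$ are monomials in
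$S'$, hence simple classes. The vectors
\[
 \lambda'_\mu=\pm[N]c_\mu\Lambda_\mu(C')=\pm[N]\lambda_\mu\pm[N']\lambda_\nu
 \qquad\text{and}\qquad [N']\lambda_\nu
\]
lie in $\Sigma^*\otimes R_{k+1}$. By Lemma~\ref{lm:adm}, applied to $C'$, both are
$(k+1)$-admissible up to sign. Choose the sign of $\lambda'_\mu$ accordingly.
The sign of $[N']\lambda_\nu$ is already correct, because its pairings with the
$p_t$ are classes of modules. Its bundle is $N'\otimes\CE_{\lambda_\nu}$, so it
is good wherever $\lambda_\nu$ is.

We have $[N]\lambda_\mu=\pm[N']\lambda_\nu\pm\lambda'_\mu$. Pair this with $p_t$
for $t\gg0$. The left side gives the class of a nonzero module, so both signs
are positive. By Proposition~\ref{prop:three}, $\lambda'_\mu$ is good at every
$t\geq t_0$ with $\kappa(2t)\geq k+1$, and every common root of
$\CE_{\lambda_\mu}$ and $\CE_{\lambda_\nu}$ is a root of $\CE_{\lambda'_\mu}$.

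Finally, $\Lambda_\mu(C')$, $\Lambda_\mu(C)$ and $\Lambda_\nu(C)$ lie in one
orbit of $u\varphi_i(\SL_2)u^{-1}$. This group is contained in the group
generated by $\sB_C$ and $\sB_{C'}$. So if the first point lies in $Z$, the other
two do as well.
\end{proof}

Let $W_\bullet=(W_1\subset\ldots\subset W_{j-1})$ be a chain of isotropic
subspaces with $\dim W_i=i$ and $1\leq j\leq n-1$. Put $W_0=0$. Let
$\sP_W\subset\sH$ be the stabilizer of the chain. Its unipotent radical $\sU_W$
acts trivially on $W_{j-1}^\perp/W_{j-1}$.

We recall the properties of projections in buildings~\cite[\S5.3]{AB}. For every
flag $F$ there is a unique flag $\pi_W(F)$ which extends $W_\bullet$ and is
nearest to $F$. Every flag extending $W_\bullet$ is joined to $F$ by a minimal
gallery through $\pi_W(F)$. The map $\pi_W$ takes adjacent flags to equal or
adjacent flags. Moreover, as one sees in an apartment containing $W_\bullet$
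and $F$,
\begin{equation}\label{eq:proj}
 \sB_{\pi_W(F)}=(\sP_W\cap\sB_F)\,\sU_W.
\end{equation}
Thus Lemma~\ref{lm:move} takes a state at time $k$ with flag $\pi_W(F_k)$ to a
state at time $k+1$ with flag $\pi_W(F_{k+1})$. We call this \emph{advancing
along $W_\bullet$}.

\subsection{Creating the roots}
Write $F^r=F_{\kappa(r)}$. For $t\geq1$ let $D(t,0)$ be the member of type $n$ of
$F^{2t}$; its pure spinor is $p_t$. For $1\leq e\leq n-2$ let $D(t,e)$ be the
member of dimension $n-1-e$ of $F^{2t+e}$.

\begin{lemma}\label{lm:windows}
The subspace $D(t,e)$ is a member of every flag of the standard path from
$F^{2t+e-1}$ to $F^{2t+e}$. For $e\geq1$ one has $D(t,e)\subset D(t,e-1)$ and
$D(t,e)\subset D(t+e,0)$.
\end{lemma}
\begin{proof}
The type $i$ of $D(t,e)$ satisfies $\epsilon_i\equiv e\pmod2$, so there is no
letter $(i,2t+e-1)$. This proves the first claim. It follows that $D(t,e)$ and
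$D(t,e-1)$ are members of $F^{2t+e-1}$, while $D(t,e)$ and $D(t+1,e-1)$ are
members of $F^{2t+e}$. So $D(t,e)\subset D(t,e-1)\cap D(t+1,e-1)$, and we
conclude by induction on $e$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:main}]
After a twist we may assume that $t_1\geq t_0$. We prove the following for
$j=1,\ldots,n-1$.
\begin{itemize}
\item[$(*_j)$] There are a chain $W_\bullet=(W_1\subset\ldots\subset W_{j-1})$
and a state at time $\kappa(2t_j)$ with flag $\pi_W(F^{2t_j})$ which has roots
$J_1\cup\ldots\cup J_{j-1}$ on $\{\Lambda\mid\Lambda\supset W_{j-1}\}$.
\end{itemize}
To obtain $(*_1)$, advance the initial state along the empty chain.

Assume $(*_j)$. Put $t=t_j$, and for $0\leq e\leq n-j-1$ define
\[
 Z_e=\{\Lambda\in X^\vee\mid \Lambda\supset W_{j-1},\ \Lambda\cap D(t,e)\neq0\}.
\]
By~\eqref{eq:proj}, $Z_e$ is stable under $\sB_{\pi_W(F)}$ whenever $D(t,e)$ is a
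member of $F$. Advance the state along $W_\bullet$. We claim that at time
$\kappa(2t+e)$ it has roots
\begin{equation}\label{eq:roots}
 J_1\cup\ldots\cup J_{j-1}\cup\{t,\ldots,t+e\}\quad\text{on}\quad Z_e.
\end{equation}
Consider first the roots other than $t+e$. For $e=0$ they are given by $(*_j)$.
For $e\geq1$ the state has them on $Z_e\subset Z_{e-1}$ at time
$\kappa(2t+e-1)$, by induction. It keeps them until time $\kappa(2t+e)$ by
Lemmas~\ref{lm:move} and~\ref{lm:windows}. Now let $C$ be the flag at time
$\kappa(2t+e)$, and let $\Lambda_\mu(C)\in Z_e$. Then $\Lambda_\mu(C)$ meets
$D(t+e,0)$, so $\langle\lambda_\mu,p_{t+e}\rangle=0$. Since $2(t+e)\geq2t+e$, the
vector $\lambda_\mu$ is good at $t+e$. So $t+e$ is a root of
$\CE_{\lambda_\mu}$, and~\eqref{eq:roots} is proved.

Take $e=n-j-1$, so that the state has roots $J_1\cup\ldots\cup J_j$ on $Z_e$. Put
$F=F^{2t+e}$ and $C=\pi_W(F)$.

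Suppose that $j\leq n-2$, and let $W_j$ be the $j$-dimensional member of $C$. We
claim that
\begin{equation}\label{eq:incl}
 \{\Lambda\mid\Lambda\supset W_j\}\subset Z_e.
\end{equation}
Since $\dim D(t,e)=j$, the space $D(t,e)\cap W_{j-1}^\perp$ is nonzero. It is
stable under the triangular group $\sP_W\cap\sB_F$, so it contains a stable line
$\ell$. If $\ell\not\subset W_{j-1}$, then $W_{j-1}+\ell$ is an isotropic
subspace of dimension $j$. It is stable under $\sB_C$ by~\eqref{eq:proj}, hence
equals $W_j$. So $\ell\subset W_j$ in all cases, which proves~\eqref{eq:incl}.

Append $W_j$ to the chain. The flag $C$ extends the longer chain, so it is still
the projection of $F$. Advance along the longer chain until time
$\kappa(2t_{j+1})$; this is possible because $2t+e\leq2t_{j+1}$. The subspace
$W_j$ is a member of all the flags involved. By Lemma~\ref{lm:move} the roots on
$\{\Lambda\mid\Lambda\supset W_j\}$ are preserved, and we obtain $(*_{j+1})$.

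Finally, let $j=n-1$, so that $e=0$. The points $\Lambda\supset W_{n-2}$ form a
line in $X^\vee$, and $Z_0$ is its intersection with the hyperplane
$p_t^\perp$. Thus $Z_0$ is nonempty, closed and $\sB_C$-stable. By the Borel fixed
point theorem it contains $\Lambda_\mu(C)$ for the lowest weight $\mu$. The
bundle $\CE_{\lambda_\mu}$ has all the required roots.
\end{proof}

\section{The number of irreducible factors}
\label{sec:length}

We now prove part (2) of the theorem. The Fourier estimate below follows Moser's
method for finite additive bases~\cite{Mo}.

\begin{proposition}
Let $X$ be $\OGr(n,2n)$ or $\LGr(n,2n)$ with $n\geq4$. Let $\CE$ be an
equivariant Ulrich bundle on $X$ with exactly $N$ pairwise nonisomorphic
irreducible factors. Then $N>(n-4)^2/196-n/4$.
\end{proposition}
\begin{proof}
Let $d=\dim X$. Fix an irreducible factor, and let $\alpha-\rho$ be its highest
weight, where $\rho$ is the sum of the fundamental weights. Let $\delta$ be the
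number of $t\in\{1,\ldots,d\}$ for which $\alpha-t\omega_n$ is nonsingular.

We first show that $\delta<N$. Filter $\CE$ by the weights of the connected
centre of the Levi subgroup. The graded pieces are sums of irreducible bundles.
If $\alpha-t\omega_n$ is nonsingular, then by the Borel--Bott--Weil theorem our
factor contributes an irreducible representation to the spectral sequence
computing $H^\bullet(X,\CE(-t))=0$. The same representation must come from a
factor in another graded piece, of highest weight $\alpha'-\rho$, say. Then
\[
 (\alpha-\alpha',\omega_n)\neq0\qquad\text{and}\qquad
 |\alpha-t\omega_n|^2=|\alpha'-t\omega_n|^2.
\]
So $\alpha'$ determines $t$, and $\delta\leq N-1$.

Write $\alpha=(a_1,\ldots,a_n)$ in the orthogonal case and
$\alpha=(2a_1,\ldots,2a_n)$ in the Lagrangian case. As in~\cite[\S6]{Fo}, the
weight $\alpha-t\omega_n$ is singular exactly when $t$ is one of the $d$ sums
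$a_i+a_j$, where $i<j$ in the first case and $i\leq j$ in the second. Thus the
multiset of these sums is obtained from $\{1,\ldots,d\}$ by changing $\delta$
elements. Put $f_r=\sum_j\exp(2\pi\sqrt{-1}\,ra_j/d)$. For $r=1,2$ the sum of
$\exp(2\pi\sqrt{-1}\,rt/d)$ over $1\leq t\leq d$ vanishes. Therefore
$|f_r^2\mp f_{2r}|\leq4\delta$, and
\[
 |f_1|,\ |f_2|\leq\sigma,\qquad\text{where }\sigma=\sqrt{4\delta+n}.
\]

Suppose that $p$ of the $a_j$ are nonpositive and $q$ of them exceed $d/2$. Sums
within either group lie outside $[1,d]$, so $\binom p2+\binom q2\leq\delta$.
Hence $(p+q-1)^2\leq4\delta+1$, and $p+q\leq1+\sigma$. The function
$\sin x+\frac12\cos2x$ is at least $\frac12$ on $[0,\pi]$, and at least
$-\frac32$ everywhere. Summing it over $x=2\pi a_j/d$, we get
\[
 \frac n2-2(p+q)\leq|f_1|+\frac12|f_2|\leq\frac32\sigma.
\]
So $n-4\leq7\sigma$, that is, $\delta\geq(n-4)^2/196-n/4$.
\end{proof}

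\begin{remark}
One would like to know whether every isotropic Grassmannian carries an
equivariant Ulrich bundle. Our proof uses two special features of spinor
varieties. The first is (Y3), which turns sequences of Yangian modules into
modules over the coordinate ring. It fails for nonmaximal isotropic
Grassmannians other than quadrics and projective spaces. The second is
Lemma~\ref{lm:windows}, which lets a Schubert condition of codimension $n-j$
account for $n-j$ consecutive roots. Lagrangian Grassmannians have the first
feature, but we know no substitute for the second. We have also made no attempt
to bound the ranks of the bundles constructed here.
\end{remark}

\end{document}
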